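\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\def\qed{\hfill$\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}

\title{Ore's conjecture on sparse critical graphs\\ near the extremal residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(n)$ be the least number of edges in a $k$-critical graph on $n$ vertices. In 1967 Ore conjectured a recurrence that determines $f_k(n)$. Kostochka and Yancey proved it for $n\equiv 1\pmod{k-1}$ and described the extremal graphs. For large $k$ we prove the conjecture, and so find $f_k(n)$ exactly, whenever $n-1$ is within $k^{1/20}$ of a multiple of $k-1$. There is no restriction on the size of $n$. We also show that if the conjecture fails for a large $k$, then it already fails for some $n=O(k^2)$.
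\end{abstract}

\section{Introduction}

A graph is $k$-{\em critical} if it is not $(k-1)$-colorable, while all its proper subgraphs are. For $k\ge4$, such graphs exist on $n$ vertices exactly when $n=k$ or $n\ge k+2$. They are $2$-connected and $(k-1)$-edge-connected. The problem of finding the least number $f_k(n)$ of edges in an $n$-vertex $k$-critical graph goes back to Dirac~\cite{D1}. For small $n$ it was solved by Gallai.

\begin{theorem}[Gallai~\cite{G2}]\label{gallai}
If $k\ge4$ and $k+2\le n\le 2k-1$, then
$f_k(n)=\frac12\left((k-1)n+(n-k)(2k-n)\right)-1$.
\end{theorem}

The next value, $f_k(2k)=k^2-3$, is due to Kostochka and Stiebitz~\cite{KS}.

To {\em compose} graphs $G_1$ and $G_2$, remove an edge $xy$ of $G_1$, split a vertex of $G_2$ into two non-isolated vertices, and identify these with $x$ and $y$. The graphs built in this way from copies of $K_k$ are the $k$-{\em Ore graphs}. Composition with $K_k$ shows that $f_k(n+k-1)\le f_k(n)+(k+1)(k-2)/2$.

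\begin{conj}[Ore~\cite{O}]\label{ore}
If $k\ge 4$, $n\ge k$ and $n\ne k+1$, then $f_k(n+k-1)=f_k(n)+(k+1)(k-2)/2$.
\end{conj}

Put $q=k-1$ and $c=\frac{(k+1)(k-2)}{2(k-1)}=\frac{q+1}2-\frac1q$. Define a function $h$ on the nonnegative integers by
$$h(0)=0,\qquad h(r)=qr-\binom r2-1\quad(1\le r\le q),\qquad h(x+q)=h(x)+cq .$$
The results above give $f_k(n)\le h(n-1)+1$, and Conjecture~\ref{ore} says that equality always holds. The linear part of this formula is known to be correct.

\begin{theorem}[Kostochka and Yancey~\cite{KY,KY2}]\label{ky}
For $k\ge4$, every $n$-vertex $k$-critical graph has at least $c(n-1)+1$ edges. Equality holds exactly for the $k$-Ore graphs.
\end{theorem}

This settles the case $n\equiv1\pmod{k-1}$. The refinement in~\cite{KY2} also settles $k\le5$ and three more residue classes for $k\in\{6,7\}$. Later work improved the linear term for graphs without large cliques~\cite{Po,GP,GLP,KP}, and studied list and correspondence coloring (see~\cite{Br}). For $k\geq 8$, however, we know of no other residue class on which $f_k$ has been determined. Already for $n\equiv0$ or $2\pmod{k-1}$, the conjectured value exceeds the bound of Theorem~\ref{ky} by about $k/2$, while~\cite{KY2} gains about one edge.

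Our main result is the following.

\begin{theorem}\label{main}
Let $k$ be sufficiently large and $\lambda=\lfloor k^{1/20}\rfloor$. Every $n$-vertex $k$-critical graph has more than
$$\min\left\{h(n-1),\ \left\lfloor c(n-1)+\frac{(2\lambda+1)(k-1)}4\right\rfloor\right\}$$
edges.
\end{theorem}

\begin{cor}\label{exact}
Let $k$ be sufficiently large. Then Conjecture~\ref{ore} holds for every $n$ such that $n-1$ is within $k^{1/20}$ of a multiple of $k-1$. Explicitly, for $1\le r\le k^{1/20}$ and all $m$ for which the left sides are defined,
\begin{eqnarray*}
f_k\big(m(k-1)+1+r\big)&=&m\,\frac{(k+1)(k-2)}2+r(k-1)-\binom r2,\\
f_k\big(m(k-1)+1-r\big)&=&m\,\frac{(k+1)(k-2)}2+1-\binom{r+1}2 .
\end{eqnarray*}
\end{cor}

We do not settle the remaining residues. For them, the same proof reduces the conjecture to an explicit finite range.

\begin{theorem}\label{finite}
There is a constant $C$ such that the following holds for all sufficiently large $k$. If $f_k(n)=h(n-1)+1$ for all admissible $n\le Ck^2$, then this is so for all admissible $n$.
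\end{theorem}

We use one more known result. Let $\omega(v)$ be the size of a largest clique containing $v$. The next statement is the main technical theorem of~\cite{KP}, applied with all lists equal.

\begin{theorem}[Kelly and Postle~\cite{KP}]\label{kp}
There is a constant $C$ such that for all sufficiently large $k$, every $k$-critical graph satisfies
$$\sum_v\big(d(v)+1-\omega(v)\big)\le C\sum_v\big(d(v)-k+2+\log^{10}k\big).$$
\end{theorem}

Our framework is the potential method of~\cite{KY,KY2}. From there we take the contraction of a colored subgraph to a clique, and the replacement of a vertex by a twin of its neighbor. With a linear potential one can show that all nontrivial subsets of a minimal counter-example have large potential. With the exact potential we start only from the bound $1$, and most of our work is in dealing with sets of small potential.

Section~2 contains facts on $h$ and on Ore graphs. Section~3 introduces a minimal counter-example $J$. In Section~4 we show how to trade a set of small potential for a clique and a single vertex with a short list of colors. In Section~5 we bound the order of $J$, which proves Theorem~\ref{finite}. The coloring argument there creates repeated colors in neighborhoods, as in the work of Reed~\cite{R} and Molloy and Reed~\cite{MR}, and chooses the set to be colored in the spirit of~\cite{KP}. Theorem~\ref{main} is proved in Section~6.

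\section{Potentials and Ore graphs}

From now on, {\em critical} means $k$-critical, a {\em coloring} is a proper $q$-coloring, and congruences are modulo $q$. Let $\res x$ be the residue of $x$ in $(-q/2,q/2]$. Asymptotic notation refers to $q\to\infty$.

We treat Theorems~\ref{main} and~\ref{finite} together. Let
$$P=(2\lambda+1)q/4\quad\mbox{or}\quad P=q^2,\qquad\mbox{and let}\qquad \bar h(x)=\min\{h(x),\lfloor cx+P\rfloor\}.$$
The function $h(x)-cx$ is periodic. It is concave on $[1,q]$, lies between $0$ and $q^2/8$, and equals $\frac q2|\res x|-O(\res x^2)$. So $\bar h=h$ if $P=q^2$. For the first value of $P$, we have $\bar h(x)=h(x)$ exactly when $|\res x|\le\lambda$. We also note that
\begin{equation}\label{back}
h(q-i)=h(q)-\binom{i+1}2\qquad(0\le i\le q-1).
\end{equation}
Define
$$\partial(x,t)=\bar h(x)+\bar h(t)-\bar h(x+t),\qquad \partial^*(t,i)=\bar h(t+i)-\binom{i+1}2-\bar h(t).$$

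\begin{fact}\label{arith} Let $x,t\ge0$ and $1\le i\le q-1$.
\begin{enumerate}
\item $\partial(x,t)\ge0$, with equality only if $x\equiv0$, or $t\equiv0$, or $x\equiv t\equiv1$.
\item If $x,t\not\equiv0$ and $x+t\equiv0$ or $1$, then $\partial(x,t)\ge q/5$.
\item $\partial^*(t,0)=0$ and $\partial^*(t,i)\ge\partial(t+i,q-i)$. So $\partial^*(t,i)=0$ only if $t+i\equiv0$, or $i=q-1$ and $t\equiv2$.
\item Let $P=(2\lambda+1)q/4$. If $\partial(x,t)<q/5$ and $-\lambda\le\res{x+t}\le0$, then $-\lambda\le\res x,\res t\le0$ and $\partial(x,t)=\res x\res t$.
\end{enumerate}
\end{fact}
{\bf Proof.} The value $\partial(x,t)$ depends only on the residues, and is $0$ if one of them is $0$. For $1\le a,b\le q-1$, the number $h(a)+h(b)-h(a+b)$ equals $ab-1$ if $a+b\le q$, and $(q-a)(q-b)$ otherwise. This gives parts 1 and 2 for $P=q^2$.

For the other value of $P$, these formulas still apply when $\res x$ and $\res t$ have the same sign and $|\res x+\res t|\le\lambda$. In all other cases with $x,t\not\equiv0$, the estimate for $h(x)-cx$ gives $\partial(x,t)\ge q/4-O(\lambda^2)$. This gives parts 1, 2 and 4. Part 3 follows from~\eqref{back}. \qed

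A vertex is {\em low} if it has degree $q$. A graph is {\em flexible} if it is colorable and stays so after the addition of any one edge. Parts (b) and (c) of the next lemma are variants of a claim in~\cite{KY2}.

\begin{lemma}\label{oregraphs} Let $W$ be a $k$-Ore graph.\\
(a) At most $2|W|/q$ vertices of $W$ are not low.\\
(b) If $W-v$ is flexible, then it contains a $K_q$ all of whose vertices are low in $W$.\\
(c) If $W\ne K_k$, $X$ is a clique of $W$, and $W-X$ is flexible, then $W-X$ contains a $K_q$ with at least $q-1$ vertices that are low in $W$.
\end{lemma}
{\bf Proof.} Each composition adds a copy of $K_k$ to the count and changes only two degrees. This gives (a).

Part (b) is clear for $K_k$. Otherwise $V(W)=A\cup B$ with $A\cap B=\{x,y\}$ and $xy\notin E(W)$, where $W_1=W[A]+xy$ and the graph $W_2$ obtained from $W[B]$ by identifying $x,y$ into $z$ are $k$-Ore. Since $W[A]$ is not flexible, $v\in A$. So $W_2-z\subseteq W-v$, and (b) follows by induction applied to $W_2$ and $z$.

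In (c), $X$ meets $A$ for the same reason. If $X\subseteq A$, apply (b) to $W_2$ and $z$. Otherwise we may assume $X\cap A=\{x\}$. Apply (b) to $W_1$ and $x$, and note that in $A-x$ only $y$ has different degrees in $W_1$ and $W$. \qed

\section{Basic properties of minimal counter-examples}

Suppose that some critical graph $G$ has at most $\bar h(|G|-1)$ edges. Let $M$ be the least integer for which this happens with $|G|-1\le Mq$. By Theorem~\ref{gallai}, $M\ge3$. Let $\Delta\ge0$ be the maximum of $\bar h(|G|-1)-e(G)$ over the critical graphs with $|G|-1\le Mq$. Put
$$g(x)=\bar h(x)\ \mbox{ for }x\le(M-1)q,\qquad g(x)=\bar h(x)-\Delta\ \mbox{ for }x>(M-1)q .$$
Every critical graph $G$ with $|G|-1\le Mq$ has at least $g(|G|-1)$ edges. Among those with equality, let $J$ have the fewest vertices and, subject to this, the most pairs of twins. Here {\em twins} are vertices with the same closed neighborhood.

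Write $V=V(J)$ and $n=|V|$, so that $(M-1)q<n-1\le Mq$. Then
\begin{equation}\label{ind}
\mbox{every critical graph $W$ with $|W|<n$ has at least $g(|W|-1)+1$ edges.}
\end{equation}
If equality holds in~\eqref{ind} and $|W|\equiv1$, then $W$ is $k$-Ore by Theorem~\ref{ky}.

The {\em potential} of a nonempty set $R\subseteq V$ is
$$\rho(R)=g(|R|-1)-e(J[R]).$$
Thus $\rho(V)=0$. The {\em excess} of a vertex is $\eps(v)=d(v)-q$, and $\eps(R)=\sum_{v\in R}\eps(v)$. We write $d_R(v)$ for the number of neighbors of $v$ in $R$.

Let $\emptyset\ne R\subsetneq V$, let $\phi$ be a coloring of $J[R]$, and let $F$ be a set of additional edges. Let $H$ be a subgraph of $J+F$ such that $\phi$ is proper on $H[R]$ but does not extend to $H$. Contract each color class of $\phi$ to a vertex, and make these vertices pairwise adjacent. The image of $H$ together with this clique contains a critical graph $W$. The contracted vertices in $W$ form its {\em core}. Let $j$ be the size of the core and let $T\ne\emptyset$ be the set of the other vertices of $W$. For each edge of $W$ meeting $T$, fix one edge of $H$ from which it comes, and call that edge {\em used}. If $j\ge1$ and $|W|<n$, we call $W$ an {\em extension} of $R$.

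\begin{claim}\label{step}
Let $W$ be an extension of $R$ that uses $f$ edges of $F$. Let $x=|R|-1$ and $t=|T|$. Then
$$\rho(R\cup T)\le\rho(R)-1+f-\sigma,$$
where the {\em slack} $\sigma$ is the sum of the following nonnegative integers: $\partial(x,t)$; $\partial^*(t,j-1)$; $e(W)-g(|W|-1)-1$; the number of non-adjacent pairs in the core; and the number of unused edges of $J[R\cup T]$ that meet $T$.
\end{claim}
{\bf Proof.} Let $i=j-1\le x$. Counting the edges that meet $T$, we see that it is enough to check
\begin{equation}\label{gineq}
g(x)+g(t+i)-\binom{i+1}2-g(x+t)\ \ge\ \partial(x,t)+\partial^*(t,i).
\end{equation}
With $\bar h$ in place of $g$ this is an identity. If $x$ or $t+i$ exceeds $(M-1)q$, then so does $x+t$. They cannot both exceed it, since $x+t+i\le(M+1)q$ and $M\ge3$. \qed

\begin{claim}\label{gap}
If $R\subsetneq V$ and $|R|\ge k$, then $\rho(R)\ge1+\partial(|R|-1,n-|R|)$. Every proper induced subgraph of $J$ is flexible. The same holds for every critical graph with $n$ vertices and $g(n-1)$ edges.
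\end{claim}
{\bf Proof.} Every coloring of $J[R]$ gives an extension with $H=J$ and $F=\emptyset$. Repeat until all of $V$ is reached, add up the inequalities of Claim~\ref{step}, and use the subadditivity of $\bar h$. For the second statement, a critical subgraph of $J[R]+e$ would have a vertex set of potential at most $0$, by~\eqref{ind}. \qed

\begin{claim}\label{noKq}
$J$ contains neither $K_k-e$ nor a $K_q$ with $q-1$ low vertices.
\end{claim}
{\bf Proof.} The first part follows from flexibility. So in a $K_q$ with $q-1$ low vertices, two low vertices $u,v$ have distinct outside neighbors $a,b$. A coloring of $J-u-v+ab$ extends to $u$ and $v$, a contradiction. \qed

\begin{claim}\label{pot1}
Let $|R|\ge k$ and $\rho(R)=1$. Then some coloring of $J[R]$ gives an extension $W$ with $T=V-R$ and $j\ge2$. For it, either $W=K_k$, or $j=q$ and $|T|\equiv2$.
\end{claim}
{\bf Proof.} By Claims~\ref{step} and~\ref{gap}, every extension with $F=\emptyset$ has $T=V-R$ and slack $0$. At least two vertices of $R$ have neighbors in $T$. By flexibility we can give them different colors. No edge is unused, so $j\ge2$. By Fact~\ref{arith}.3, either the second alternative holds or $W$ is $k$-Ore. In the latter case the core is a clique, and the vertices of $T$ have the same degrees in $W$ and in $J$. So $W=K_k$ by Lemma~\ref{oregraphs}(c) and Claim~\ref{noKq}. \qed

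\section{Clusters and sets with small potential}

The first claim deals with a set $R$ in which some vertex has more free colors than the potential of $R$.

\begin{claim}\label{list}
Let $R\subsetneq V$, $|R|=x+1>k$, $u\in R$, and $a=q-d_R(u)>\rho(R)$. Let $\phi$ be a coloring of $J[R-u]$, and let $O$ be a set of $a$ colors missing on $N(u)\cap R$. Then there is a set $T\subseteq V-R$ of size $t\ge1$ for which one of the following holds.\\
(a) $\rho(R\cup T)\le\rho(R)-1-d_T(u)$.\\
(b) For some $1\le j\le q-1$ we have $d_T(u)\ge q-j$ and
$$\rho(R\cup T)\le\rho(R)-1-\partial(x,t)-\partial^*(t,j)-\mu,$$
where $\mu$ is a nonnegative integer. If $\mu=0$, then $j\le q-a$ and no vertex of $R-u$ with a color in $O$ has a neighbor in $T$.
\end{claim}
{\bf Proof.} Replace $R-u$ by a $q$-clique $X$ whose vertices are the color classes of $\phi$, and join $u$ to $X-O$ but not to $O$. The new graph is not colorable and has fewer than $n$ vertices. Let $W$ be a critical subgraph of it. Put $T=V(W)-X-u$, $j=|V(W)\cap X|$ and $j'=|V(W)\cap O|$. Then $T\ne\emptyset$, and $j\ge1$ since $W$ is not a subgraph of $J$.

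If $u\notin W$, then the count in Claim~\ref{step} applies with all edges from $u$ to $T$ unused. This gives (a).

Let $u\in W$. Then $d_T(u)\ge q-j$. Also $|W|-1=t+j$, and at most $\binom{j+1}2-j'$ edges of $W$ miss $T$. By~\eqref{ind} and~\eqref{gineq} with $i=j$, the inequality in (b) holds with $\mu$ equal to $j'$ plus the number of unused edges meeting $T$. If $j=q$, then $j'=a$ and $\partial^*(t,q)=-1$. This gives $\rho(R\cup T)\le\rho(R)-a<0$, which is impossible. So (b) holds. \qed

The {\em cluster} of a low vertex $v$ consists of $v$ and its twins. In the next two claims, $v$ is a low vertex with cluster $C$, and $u\in N(v)-C$. Let $J_{v,u}$ be obtained from $J-u$ by adding a new twin $v'$ of $v$.

\begin{claim}\label{three}
Suppose $J_{v,u}$ has a critical subgraph $W$ with $|W|<n$, and let $R=V(W)-v'+u$. Then $N[v]\subseteq R\ne V$ and
$$\rho(R)<q-d_R(u)\le|N[v]-N[u]|.$$
Moreover, $|N[v]-N[u]|\ge3$.
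\end{claim}
{\bf Proof.} The graph $W$ contains $v'$, and so all $q$ of its neighbors. The inequality follows from~\eqref{ind}.

Suppose $|N[v]-N[u]|\le2$. By Claim~\ref{gap}, $\rho(R)=1$ and $d_R(u)=q-2$. Hence $N(u)\cap R\subseteq N[v]$, $W-v'=J[R-u]$, and $e(W)=g(|W|-1)+1$.

Suppose first that $R=N[v]$. Then $v$ forms a color class with no neighbor outside $R$, so it is in no core. By Claim~\ref{pot1}, some extension covering $V-R$ is $K_k$. Thus $n<2k$, contrary to $M\ge3$.

So $|R|>k$. Apply Claim~\ref{list} with $a=2$ and any $\phi$ and $O$. In case (a) we would have $R\cup T=V$ and $d_T(u)=0$, so that $d(u)<q$. Thus (b) holds with $T=V-R$ and $\partial(x,t)=\partial^*(t,j)=\mu=0$. Since $j\le q-2$, Fact~\ref{arith} gives $t\equiv-j\not\equiv0,1$, and then $x\equiv0$. Therefore $W$ is $k$-Ore. We have also shown that
\begin{equation}\label{avoid}
\mbox{for all $\phi$ and $O$, no vertex of $R-u$ with a color in $O$ has a neighbor outside $R$.}
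\end{equation}

By Lemma~\ref{oregraphs}(b), $W-v'$ contains a $q$-clique $Q$ of vertices that are low in $W$. It misses $C$, since otherwise $Q+v'$ would be a $K_k$. So it misses $N[v]$, because each vertex of $Q$ has only one neighbor outside $Q$ in $W$. In particular, $u$ has no neighbor in $Q$. By Claim~\ref{noKq}, two vertices $y,y'\in Q$ have neighbors outside $R$.

Fix $\phi$ and $O$. Each vertex of $Q$ has one color forbidden by its outside neighbor, and these colors are not all equal. We may name $y,y'$ so that the forbidden colors on $Q-y$ are not all equal. Give $y$ a color of $O$ that is not forbidden for it. The rest of $Q$ can then be colored. This contradicts~\eqref{avoid}. \qed

\begin{claim}\label{clone}
Suppose $\eps(u)<|C|$, and $u$ is not a low vertex with a cluster larger than $C$. Then $J_{v,u}$ has a critical subgraph with fewer than $n$ vertices. In particular, $|N[v]-N[u]|\ge3$.
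\end{claim}
{\bf Proof.} Given a coloring of $J_{v,u}$, color $u$ avoiding its at most $q-1$ neighbors outside $C$. Then recolor $C$ with the remaining colors of $C+v'$. This would color $J$, so $J_{v,u}$ is not colorable. It has $n$ vertices and at most $e(J)$ edges. If it has a spanning critical subgraph, then it is itself critical and $u$ is low. But then it has more pairs of twins than $J$. \qed

\section{Minimal counter-examples are small}

In this section we prove the following. For $P=q^2$ it is Theorem~\ref{finite}.

\begin{lemma}\label{small}
$n=O(P)$.
\end{lemma}

Suppose instead that $n/P\to\infty$ along a sequence of values of $q$. Let $\gamma(v)=d(v)+1-\omega(v)$. Since $J$ has no $K_k$, we have $\gamma(v)>\eps(v)$. The bound $e(J)\le c(n-1)+P$ and Theorem~\ref{kp} give
\begin{equation}\label{excess}
\eps(V)\le n+2P\qquad\mbox{and}\qquad\sum_v\gamma(v)=O(n\log^{10}q+P).
\end{equation}

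Call a $q$-clique {\em ordinary} if it has at most one low vertex, its total excess is at most $1.01q$, and each of its vertices of excess $1$ has at least $q^{0.1}$ non-twins in it. We first show that most of $J$ consists of ordinary cliques. Then we show that this is impossible.

\subsection{Most vertices are in ordinary cliques}

\begin{claim}\label{many}
At least $0.8n$ vertices lie in ordinary cliques, and at least $0.7n$ vertices are not low.
\end{claim}
{\bf Proof.} {\bf Step 1: Cells.} Let $\Sigma(L)=n+\sum_{\gamma(v)\le L}\gamma(v)$. By~\eqref{excess}, $\Sigma$ grows by a factor $O(\log^{10}q)$ over its whole range. So there is an $L\in[q^{0.01},q^{0.02}]$ with $\Sigma(L\log^{12}q)=(1+o(1))\Sigma(L)$. Write $\Sigma=\Sigma(L)$, and call $v$ {\em small} if $\gamma(v)\le L$. The number $b$ of vertices that are not small is $o(\Sigma/L)$. Choose $A\to\infty$ so slowly that $A\le\log q$ and $A^2Lb=o(\Sigma)$.

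A {\em cell} is a clique of size at least $q-q^{0.6}$ in which every vertex has $\gamma\le q^{0.6}$ and at most $q/A$ vertices are not small. Each vertex of a cell has at most $2q^{0.6}$ neighbors outside it. Fix a maximal family of disjoint cells, and let $Z$ be the set of uncovered vertices.

Consider a largest clique through a small $v\in Z$. We see that $v$ has at least $q/2$ neighbors in one cell, or at least $q^{0.6}/2$ neighbors with $\gamma>q^{0.6}$, or more than $q/A$ neighbors that are not small. Counting edges, the numbers of such $v$ are $O(nq^{-0.4})$, $O(nq^{-0.2}\log^{10}q)$ and $O(Ab+An/q)$. Hence
\begin{equation}\label{Z}
AL|Z|=o(\Sigma).
\end{equation}
In particular, there are $(1+o(1))n/q$ cells.

For a cell $Q$, let $\gamma^*(Q)$ be the sum of $\gamma$ over its small vertices. Give $Q$ the weight $w(Q)=2.499q$ if it lies in an ordinary clique; in this case $\gamma^*(Q)=O(q)$. Otherwise let $w(Q)=2.505q+\eta\gamma^*(Q)$, where $\eta>0$ is a small constant. Give each vertex of $Z$ the weight $-AL$. We will show that
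\begin{equation}\label{target}
2.5\,\eps(V)\ge w(V).
\end{equation}
By~\eqref{excess} and~\eqref{Z}, it follows that all but a fraction $1/6+o(1)$ of the cells lie in ordinary cliques. This proves the claim.

Suppose~\eqref{target} fails. Let $T$ be a minimal union of cells and vertices of $Z$ with
$$e(T,V-T)+2.5\,\eps(T)<w(T).$$
Then $T\ne\emptyset$. By minimality, every nonempty $U\subseteq T$ of the same form satisfies
\begin{equation}\label{Phi}
\Phi(U):=e(U,V-T)-e(U,T-U)+2.5\,\eps(U)<w(U).
\end{equation}
Taking $U=\{z\}$ shows that $\eps(z)<2q/3$ for all $z\in Z\cap T$. Applying~\eqref{Phi} repeatedly to subsets of $Z$, we can order $Z\cap T$, starting from the end, so that
\begin{equation}\label{order}
f(z)>2.5\,\eps(z)+AL\qquad\mbox{for all }z\in Z\cap T.
\end{equation}
Here $f(z)$ counts the neighbors of $z$ that come later in the order or lie in cells of $T$. We will extend a coloring of $J-T$ to $J$.

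\medskip
{\bf Step 2: Candidates.} Fix a cell $Q\subseteq T$, and let $\bar Q$ be a largest clique through one of its small vertices. Then $|\bar Q|\ge q-L$ and $|Q-\bar Q|\le L$. Each small vertex of $Q\cap\bar Q$ has at most $2L$ neighbors outside $\bar Q$.

Let $K$ be the set of vertices of $T$ with at most $q^{0.9}$ non-neighbors in $Q$. The sets $K$ for different cells are disjoint, since all vertices of $T$ have excess less than $2q/3$. Also $|K-\bar Q|=O(L)$, so $K$ spans $O(q^{0.92})$ non-edges. Write $|K|=q+1+p$.

Among the non-edges $zz'$ of $K$ with $\eps(z)+\eps(z')\le0.9q$, fix a maximum matching, and let $\nu=O(L)$ be its size. Call matched vertices {\em mates}. A {\em candidate} is a small $v\in Q\cap\bar Q$ that is adjacent to all of $K-v$ and has more than $\eps(v)-\nu$ neighbors in $T-K$. We claim that $Q$ has at least $q^{0.95}$ candidates.

Suppose not. Then $(1-o(1))q$ vertices of $Q$ each have at least $\nu-p$ neighbors outside $T$. Summing degrees over $K$ gives $\eps(K)=p|K|+e(K,V-K)-o(q)$. Hence
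\begin{equation}\label{PhiK}
\Phi(K)=2e(K,V-T)+p|K|+1.5\,\eps(K)-o(q)\ \ge\ (1-o(1))\,q\,\big(2\max\{\nu-p,0\}+p\big)+1.5\,\eps(K)-o(q).
\end{equation}
The unmatched vertices of $K$ with excess at most $0.45q$ form a clique. So~\eqref{PhiK} implies $\gamma^*(Q)=O(\Phi(K)+q)$. To contradict~\eqref{Phi}, it is therefore enough to show that $\Phi(K)\ge2.51q$, or that $K$ is an ordinary clique and $\Phi(K)\ge2.499q$. In the following estimates we omit terms $o(q)$.

If $p\ge1$, then $e(K,V-K)\ge q$ gives $\eps(K)\ge2q$, and so $\Phi(K)\ge4q$. If $p=0$ and $\nu\ge1$, then $\eps(K)\ge q$ and $\Phi(K)\ge3.5q$. If $p\le-3$, or $p\le-1$ and $\nu\ge1$, then $\Phi(K)\ge3q$. There remains the case $\nu=0$, $p\in\{0,-1,-2\}$. Here
$$\Phi(K)\ge|p|q+1.5\,\eps(K),$$
and the ends of each non-edge of $K$ have total excess more than $0.9q$.

Let $K_0$ be the set of vertices of $K$ adjacent to all others, so $|K_0|=q-o(q)$. Let $\tau$ be the number of low vertices in $K_0$. By Claim~\ref{clone}, they lie in one cluster $C$, and the other vertices of $K_0$ have excess at least $\tau$.
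\begin{itemize}
\item If $2\le\tau\le|K_0|-3$, then $\eps(K)\ge2q$ and $\Phi(K)\ge3q$.
\item Let $\tau\ge|K_0|-2$. By Claim~\ref{clone}, each vertex of $K-C$ has at least $3+p$ non-neighbors in $K$. Also $K\not\subseteq C$, since $J$ has no $K_k-e$. For $p=-2,-1,0$, the non-edges of $K$ contain respectively an edge, a triangle or two disjoint edges, and two disjoint edges. So $\eps(K)$ is at least $0.9q$, $1.35q$, $1.8q$ respectively, and $\Phi(K)\ge2.7q$.
\item Let $\tau\le1$, so that $\eps(K_0)\ge q$. If $p=-2$ or $K$ has a non-edge, then $\Phi(K)\ge2.85q$. Otherwise $K$ is a $q$-clique and $\Phi(K)\ge2.5q$. If $\eps(K)>1.01q$, then $\Phi(K)\ge2.515q$. If a vertex of excess $1$ has fewer than $q^{0.1}$ non-twins in $K$, then both its outside neighbors lie outside $T$. In that case $e(K,V-T)\ge2q$ and $\Phi(K)\ge4.5q$. In the remaining case $K$ is ordinary.
\end{itemize}
Thus every cell of $T$ has at least $q^{0.95}$ candidates.

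\medskip
{\bf Step 3: Packages.} A {\em package} for $Q$ consists of the following.
\begin{itemize}
\item A candidate $v$, its {\em center}.
\item A set of $\max\{\eps(v)+1-\nu,0\}\le L$ neighbors of $v$ in $T-K$, its {\em witnesses}. This set is fixed for each $v$.
\item For each witness $x$, its own unmatched {\em partner} $y\in Q\cap\bar Q$. The partner is adjacent neither to $x$ nor to the mate of $x$, if there is one. It is required to be small if $x$ has at least $q^{0.9}/2$ small non-neighbors in $Q$.
\end{itemize}
A matched pair from another cell has at most $0.9q+o(q)$ neighbors in $Q$. So there are always at least $q^{0.9}/3$ choices for a partner. Call the center and the partners the {\em members} of the package.

For each cell of $T$, choose $\ell=\lceil q^{0.03}\rceil$ packages independently, picking the center and then the partners uniformly at random. The expected number of packages having a given vertex as a member is at most $q^{-0.84}$.

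For each $z\in T$, split its neighbors in the cells of $T$ not containing $z$ into as few {\em bundles} of size at most $q^{0.1}$ as possible. Two packages {\em conflict} if a member of one and a member of the other coincide, or are adjacent and in different cells, or lie in a common bundle. A given member is related in this way to at most $q^{0.71}$ vertices. So for any fixed package, the expected number of conflicting packages is $o(1)$. Hence the bad events involving any one random choice have total probability $o(1)$. By the asymmetric Local Lemma, there is a choice with no conflicts.

For each witness $x$ with center $v$ and partner $y$, {\em link} $x$ to all vertices of $N(y)-N[v]$, and to all other witnesses of $v$ except its mate. No member of a package is linked to anything, and mates are not linked to each other.

Let $z\in T$ have $f'$ neighbors in cells of $T$ not containing it. Then $z$ gets links from $O(f'q^{-0.1}+1)$ packages. Each package gives it at most $4L$ links, unless $z$ is a witness whose partner is not small. In that case $z$ has at least $q/2$ neighbors in the cell, and gets $o(q)$ links from all packages of that cell. So a vertex $z\in Z\cap T$ has $o(f(z))$ links. A small vertex of a cell has $O(L)$ links, and any other vertex of a cell has $O(q^{0.6})$ links.

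\medskip
{\bf Step 4: The coloring.} We extend a coloring of $J-T$, giving linked vertices different colors. First color the unmatched vertices of $Z\cap T$ greedily in their order. This is possible by~\eqref{order}. Then process the cells one at a time as follows.

Give each matched pair in $K$ a common color. This is possible because at most $\eps(z)+o(q)$ colors are forbidden at each end $z$. Next go through the witnesses $x$ of the packages of $Q$. If $x$ is colored, and its color is not on a non-witness neighbor of the center, then give this color to the partner of $x$. The links make this proper.

Now color the rest of $Q$ greedily: first the vertices that are not small, then the small ones, and the $\ell$ centers last. A small vertex other than a center has at most $q+O(L)$ neighbors and links, and at least $\ell$ uncolored neighbors. A vertex that is not small has at most $q+O(q^{0.6})$ neighbors and links, and at least $q/2$ uncolored neighbors. For a center $v$, each witness is uncolored or repeats the color of a non-witness neighbor, and the matched pairs give $\nu$ more repetitions. So $v$ sees at most $d(v)-\eps(v)-1<q$ colors. Thus $J$ is colorable, a contradiction. \qed

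\subsection{Proof of Lemma~\ref{small}}

Let $Q$ be an ordinary clique. Call $w\in Q$ {\em typical} if it has exactly two outside neighbors. At least $0.98q+1$ vertices of $Q$ are typical, and no vertex has more than $0.011q$ outside neighbors. Say that $w$ {\em sees} a color if one of its outside neighbors has it. By Hall's theorem, a coloring of $J-Q$ fails to extend to $Q$ exactly when

\smallskip
(I) some color is seen by all vertices of $Q$, or

(II) some two colors are both seen by all vertices of $Q$ but one.

\smallskip\noindent
Let $u$ be a typical vertex with the most twins. Subject to this, if possible, let $u$ share an outside neighbor with another typical vertex. Let $a,b$ be the outside neighbors of $u$.

\medskip
{\bf Case 1:} There is no coloring of $J-Q$ in which two colors are seen by all of $Q-u$ while $u$ sees neither.

Let $w\in Q$ be neither low nor a twin of $u$. There are at least $q^{0.1}-1$ choices of $w$. Replace the outside edges of $w$ by $wa$ and $wb$. By the case, (I) or (II) still holds for every coloring of $J-Q$. So the new graph has a critical subgraph $W_w$. By the choice of $J$ and $u$, the set $R_w=V(W_w)$ is not $V$.

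Only two edges were added. So $\rho(R_w)=1$, both new edges are in $W_w$, and $e(W_w)=g(|W_w|-1)+1$. Also $T_w=V-R_w$ contains all old outside neighbors of $w$. By Claim~\ref{gap}, $\partial(|R_w|-1,|T_w|)=0$. Claim~\ref{pot1} and $|T_w|\ge2$ give $|T_w|\not\equiv0,1$. Hence $|R_w|\equiv1$, and $W_w$ is $k$-Ore.

We claim that no vertex outside $Q$ lies in three of the sets $T_w$. Otherwise, color the subgraph of $J$ induced by $Q$ and the three sets $R_w$. For a color $\beta$, let $Y_\beta$ be the set of vertices of $Q$ that do not see $\beta$. Since $Q$ is colored, no $Y_\beta$ is empty, and $|Y_\beta\cup Y_{\beta'}|\ge2$ for $\beta\ne\beta'$. At most two colors have $|Y_\beta|\le2$. Since $W_w$ is not colorable, each of the three vertices $w$ has $Y_\beta=\{w\}$ for some $\beta$, or lies in a $2$-element set $Y_\beta\cup Y_{\beta'}$. At most two vertices can do so, a contradiction.

Thus $t=|T_w|=o(n)$ for some $w$. At most $\bar h(t)+1$ edges meet $T_w$, and all degrees are at least $q$. So at most $t+2P+2=o(n)$ edges leave $T_w$. By Lemma~\ref{oregraphs}(a), all but $o(n)$ vertices of $J$ are low. This contradicts Claim~\ref{many}.

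\medskip
{\bf Case 2:} There is such a coloring $\psi$.

Then $u$ shares no outside neighbor with another typical vertex. By the choice of $u$, no two typical vertices share one. Let $u',u''$ be two further typical vertices, and let $x_1,x_2$ be the outside neighbors of $u'$. Let $F_a$ consist of the edges $ax_1,ax_2,bx_1,bx_2$ and the two edges from $a$ to the outside neighbors of $u''$. Define $F_b$ symmetrically.

The coloring $\psi$ is proper on $J-Q+F_a+F_b$. For $F\in\{F_a,F_b\}$, the edges of $F$ rule out (I), and they rule out (II) with any exceptional vertex other than $u$. Therefore
\begin{equation}\label{two}
\mbox{in every coloring of $J-Q+F$, the vertices $x_1,x_2$ have distinct colors, both seen by all of $Q-u$.}
\end{equation}
In all extensions below, the set being extended is colored by $\psi$. We first show that
\begin{equation}\label{split}
\mbox{no $R\subseteq V-Q$ with $\rho(R)\le0.1q$ contains both outside neighbors of a typical $w\ne u$.}
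\end{equation}

Suppose $R$ contains such neighbors $z_1,z_2$. Let $y\notin R$ be an outside neighbor of a typical vertex other than $u$. By~\eqref{two}, the graph $J-Q+F_a+yz_1+yz_2$ is not colorable. Any critical graph obtained from it by contracting $R$ uses $yz_1$ or $yz_2$, so it is an extension of $R$. Enlarge $R$ by it, and repeat while such a $y$ exists.

The edges of $F_a$ raise $\rho(R)$ by at most $6$ in total. Apart from them, $\rho(R)$ can rise only by $1$, and only in a step with $j\ge2$ and slack $0$. By Fact~\ref{arith}, such a step has $t\not\equiv0$, and has $x\equiv0$ or $x\equiv t\equiv1$. By Fact~\ref{arith}.2, $x$ cannot return to the residues $0$ or $1$, since that would make the potential negative. So there are at most two such steps. At the end $\rho(R)\le0.1q+8$ and $e(Q,R)\ge1.96q$. Since $h(q)=\binom q2+q-1$, we get $\rho(R\cup Q)<0$. This proves~\eqref{split}.

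Let $i\in\{1,2\}$ and $F\in\{F_a,F_b\}$, and let $w\in Q-u$ be non-adjacent to $x_i$. Add to $J-Q+F$ the {\em guard edges} from $x_i$ to all outside neighbors of $w$. By~\eqref{two} the result has a critical subgraph $W^F_{w,i}$. It contains a guard edge, and its vertex set has potential at most $0.02q$. Let $U_i$ be the union of the vertex sets of all the $W^F_{w,i}$.

We claim that $U_1\cap U_2=\emptyset$. Suppose $W=W^F_{w,1}$ meets $W'=W^{F'}_{w',2}$. By~\eqref{split}, $x_2\notin W$. Contract $V(W)$ and take a critical subgraph of the image of $W'$ together with the contracted clique. It uses a guard edge, so it contains $x_2$. Its core is nonempty, since otherwise it would be a proper subgraph of $W'$. This extension gives a set that violates~\eqref{split}.

If $w$ is typical, then by~\eqref{split} the graph $W^F_{w,i}$ has only one guard edge. By flexibility it also has an edge of $F$. So each $U_i$ contains $a$ or $b$, say $a\in U_1$ and $b\in U_2$. Put $W_{w,1}=W^{F_b}_{w,1}$ and $W_{w,2}=W^{F_a}_{w,2}$. Apart from guard edges, the only added edge that $W_{w,1}$ can contain is $ax_1$, and the only one that $W_{w,2}$ can contain is $bx_2$.

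Now start with $R=\{x_1,x_2\}$, which has potential at most $q-1$. While some $w\in Q-u$ has no neighbor in $R\cap U_i$ for some $i$, extend $R$ using $H=W_{w,i}$. If the extension uses $f\ge1$ guard edges, then $w$ gains at least $f$ neighbors in $R\cap U_i$. If it uses $ax_1$ or $bx_2$, then $u$ gains a neighbor in $R$. By Claim~\ref{step}, at the end
$$\rho(R)\le q-1+d_R(u)+\sum_{w\in Q-u}\big(d_R(w)-2\big)-\xi,$$
where $\xi$ is the number of edges of $J[R]$ that were never used. Hence
$$\rho(R\cup Q)\le\rho(R)+q-1-e(Q,R)\le-\xi.$$
By Claim~\ref{gap}, $R\cup Q=V$ and $\xi=0$. So $V-Q=U_1\cup U_2$, and no edge joins $U_1$ to $U_2$.

Each typical $w\ne u$ has one neighbor in each $U_i$, and its color is $\psi(x_i)$. Exchange the colors $\psi(x_1)$ and $\psi(x_2)$ on $U_2$. Now all these vertices see a single color, and $u$ does not see it. So neither (I) nor (II) holds, and $J$ is colorable. This contradiction proves Lemma~\ref{small} and Theorem~\ref{finite}. \qed

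\section{Proof of Theorem~\ref{main}}

From now on $P=(2\lambda+1)q/4$, and so $n=O(\lambda q)$. Put
$$A=\lambda\log^{11}q,\qquad\theta=A^2\sqrt q,\qquad\beta=A^4\sqrt q,\qquad E=A^6\sqrt q .$$
Then $A^2E=o(q)$. By~\eqref{excess}, $\sum_v\gamma(v)\le qA$.

\subsection{The approximate structure}

At most $A\sqrt q$ vertices have $\gamma(v)>\sqrt q$. Among the other vertices, choose a maximal family of disjoint cliques $Q_1,\dots,Q_m$, each of size at least $q-2A\sqrt q$. Then $m=O(\lambda)$, and each vertex of $Q_i$ has at most $3A\sqrt q\le\theta$ neighbors outside $Q_i$. Let $B=V-\bigcup_iQ_i$. By maximality, a vertex of $B$ with $\gamma\le\sqrt q$ is adjacent to most of some $Q_i$. So $|B|\le\theta$.

\begin{claim}\label{glue}
Let $V$ be partitioned into at least two sets $Y_l$, with each $Q_i$ inside one of them. Let $\phi_l$ be a coloring of $J[Y_l]$. Then for some $l$ and some $Q_i\not\subseteq Y_l$, one color class of $\phi_l$ in $B\cap Y_l$ dominates all but at most $\beta$ vertices of $Q_i$.
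\end{claim}
{\bf Proof.} Rename the colors so that the sets $\Gamma_l=\phi_l(B\cap Y_l)$ are disjoint. In each $Y_l$, keep the colors that belong to $\Gamma_l$ and erase the others. The result is a proper partial coloring of $J$.

Now complete the cliques one at a time. For $Q_i\subseteq Y_l$ we use only colors outside $\Gamma_l$. There are at least as many of them as there are uncolored vertices in $Q_i$. Since $J$ is not colorable, Hall's condition fails for some $Q_i$. So some color outside $\Gamma_l$ is seen by at least $q-2\theta$ vertices of $Q_i$. At most $m\theta$ of these see it on other cliques. The rest see it on $B\cap Y_{l'}$ for a single $l'\ne l$. \qed

Applying Claim~\ref{glue} with $Y_1=\{v\}$ and $Y_2=V-v$, we see that each $v\in B$ is adjacent to all but $\beta$ vertices of some $Q_i$. Assign $v$ to one such clique. This gives a partition of $V$ into sets $V_i\supseteq Q_i$. Write $|V_i|=q+y_i$ and $n-1=mq+r$, so that $r=\sum_iy_i-1$.

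Some vertex of $Q_i$ has $\gamma\le2A$. Let $\bar Q$ be a largest clique through it. Its vertices outside $V_i$ have degree at least $1.9q$, so there are $O(A)$ of them. Only $O(qA)$ edges leave $\bar Q$, so $|V_i-\bar Q|=O(A)$. Thus $|y_i|=O(A)$, and $V_i$ spans $O(A\beta)$ non-edges. Also, every independent set in $J$ has $O(mA)$ vertices. If $X$ is the number of edges between different sets $V_i$, then
\begin{equation}\label{count}
e(J)=m\binom q2+q(r+1)+X+O(E).
\end{equation}

We bound $X$ from below in two ways. First, start from the partition into the sets $V_i$. While there are at least two parts, merge two of them that are joined as in Claim~\ref{glue}. Each merge accounts for $q-O(\beta)$ new edges. So
\begin{equation}\label{X1}
X\ge(m-1)q-O(E).
\end{equation}

Second, color $J-Q_i$. By Hall's theorem, at least $q+1-|Q_i|$ colors are each seen by at least $q-\theta$ vertices of $Q_i$. At least $1-y_i$ of these colors do not appear on $V_i-Q_i$. Hence
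\begin{equation}\label{X2}
e(B-V_i,Q_i)\ge(1-y_i)q-O(A\beta),\qquad\mbox{and so}\qquad X\ge(m-1-r)q-O(E).
\end{equation}

Together, \eqref{count}--\eqref{X2} give $e(J)\ge c(n-1)+q|r|/2-O(E)$. Therefore $|r|\le\lambda$. By Theorem~\ref{ky}, $r\ne0$. Finally,
$$e(J)\le h(n-1)\le m\binom{q+1}2+q\max\{r,0\}.$$
So~\eqref{X1} is tight up to $O(E)$ if $r>0$, and~\eqref{X2} is tight up to $O(E)$ if $r<0$.

\subsection{Case $r>0$}

Since $n-1>2q$, we have $m\ge2$. Let $Y$ and $Y'$ be the last two parts to be merged. By tightness, $e(Y,Y')\le q+O(E)$. We may assume that all but $O(E)$ of these edges go from $B\cap Y$ to one clique $Q_i\subseteq Y'$. By Claim~\ref{glue}, in every coloring of $J[Y]$ one color class meets all but $O(E)$ of the $Y$--$Y'$ edges.

So, for a suitable constant $C$, every vertex of $Y$ with more than $CE$ neighbors in $Y'$ is always in this class. By flexibility there is at most one such vertex. The class has $O(mA)$ vertices. Hence there is exactly one such vertex $z$, and
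$$e(Y-z,Y')=O(mAE)=o(q).$$

Let $xy$ be an edge with $x\in Y-z$ and $y\in Y'$. In every coloring of $J-xy$, both $x$ and $y$ have the color of $z$. Indeed, otherwise a random permutation of the other $q-1$ colors on $Y'$ would give a coloring of $J$ with positive probability. So $J-xy+xz$ is not colorable. By flexibility its critical subgraphs are spanning. Hence it is a critical graph with $n$ vertices and $g(n-1)$ edges.

Claim~\ref{gap} applies to this graph, so we can repeat the operation. In the end we get a critical graph in which $z$ is a cut vertex, a contradiction.

\subsection{Case $r<0$}

Let $D=-r$. Then $m=M\ge3$. By the tightness of~\eqref{X2}, $\eps(Q_i)=O(E)$ for each $i$. Call a vertex a {\em connector} if its excess is at least $q-q^{0.9}$. There are $O(A)$ connectors.

\begin{claim}\label{blocks}
Each $Q_i$ has a low vertex $v_i$ whose cluster $C_i$ has size $q-O(E)$. Let $K_i=N[v_i]$, and let $S_i$ be the set of connectors in $K_i$. Then either $K_i=C_i\cup S_i$, or $K_i$ has exactly one more vertex $u_i$. In the latter case, the non-edges of $K_i$ form a star with center $u_i$ and at least three leaves, all in $S_i$.
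\end{claim}
{\bf Proof.} Let $v$ be a low vertex of $Q_i$ with the largest cluster $C$. Suppose $u\in N(v)-C$ is not a connector, satisfies the hypothesis of Claim~\ref{clone}, and has $|N[v]-N[u]|=O(E)$. By Claims~\ref{three} and~\ref{clone}, there is a set $R\supseteq N[v]$ with $\rho(R)<q-d_R(u)$. Take a maximal one. Then $R\ne V$ and $\rho(R)=O(E)$.

Suppose $|R|>k$, and apply Claim~\ref{list}. Case (a) contradicts maximality. In case (b), the numbers $\partial(x+t,n-1-x-t)$, $\partial(x,t)$ and $\partial^*(t,j)$ are all $O(E)$. Three applications of Fact~\ref{arith}.4 give $-\lambda\le\res{-j}\le0$, that is, $j\le\lambda$. Then $d(u)\ge2q-O(E)$, and $u$ is a connector, a contradiction.

So $R=N[v]$. Now $\rho(R)<q-d_R(u)$ says that all non-edges of $N[v]$ meet $u$. By Claim~\ref{three} there are at least three of them.

Apply this first to the low vertices $u\in Q_i-C$. It shows that there is at most one of them, so $|C|=q-O(E)$. Now it applies to every non-connector $u\in N(v)-C$, and the claim follows. \qed

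Call the sets $K_i$ {\em blocks}. Call $K_i$ {\em plain} if $K_i=C_i\cup S_i$, and {\em starred} otherwise. Every vertex is adjacent to most of some $Q_i$, so it lies in a block. By their degrees, the connectors are exactly the vertices that lie in two or more blocks. Let $s_i=|S_i|$. Then $s_i\ge3$, by Claims~\ref{noKq} and~\ref{blocks}.

Only $O(A)$ vertices lie outside the clusters $C_i$, and they span $o(q)$ edges. Since $J$ is $q$-edge-connected, the incidence graph of blocks and connectors is connected. If there are $b$ connectors, then $n=\sum_i(k-s_i)+b$. So $D=\sum_is_i-m-b+1$ is the cycle rank of the incidence graph. As $\sum_is_i\ge2b$,
\begin{equation}\label{rank}
\sum_i(s_i-2)\le2D-2 .
\end{equation}
Since $m\ge3$, we have $D\ge3$ and $\min_is_i\le D$.

\begin{claim}\label{detach}
Let $K=K_i$, $C=C_i$ and $v=v_i$. Suppose $q-|C|<D$, and let $u\in S_i$. Then $J_{v,u}$ has a critical subgraph $W_u$ with fewer than $n$ vertices. Moreover, $R_u=V(W_u)-v'+u$ is the union of a proper subfamily $I_u$ of the blocks, which contains $K$ and has a connected incidence graph.
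\end{claim}
{\bf Proof.} Let $J'$ be obtained from $J$ by deleting the edges between $u$ and $C$, and then adding a new twin $v'$ of $v$. It has $n+1$ vertices and $e(J)+q-|C|$ edges. It is not colorable, because a vertex of $C$ with the color of $u$ could take the color of $v'$ instead. Let $W$ be a critical subgraph of $J'$. Then $v'\in W$.

Each cluster either lies in $W$ together with all its neighbors, or is disjoint from $W$. So $V(W)$ is a union of blocks, with $K-u+v'$ in place of $K$. Their incidence graph is connected, since $W$ is $q$-edge-connected. By~\eqref{back}, $g(n)=g(n-1)+D>e(J')$. So $W$ is not spanning, by the maximality of $\Delta$. Hence $W$ has at most $m-1$ blocks, and $|W|-1\le(M-1)q$.

Suppose $u\in W$. Let $U=V(W)-v'$, $x=|U|-1$ and $t=n-|U|$. Subadditivity gives $\bar h(x+1)-\bar h(x)\ge D-\partial(x,t)$. Then by~\eqref{ind},
$$\rho(U)\le\bar h(x)-\bar h(x+1)-1+q-|C|<\partial(x,t),$$
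contrary to Claim~\ref{gap}. So $u\notin W$, and we take $W_u=W$. \qed

{\bf Case A:} Some plain block $K$ has a set $S$ of $s\le D$ connectors.

Here $q-|C|=s-1$, so Claim~\ref{detach} applies to every $u\in S$. By Claim~\ref{three}, $s\ge4$ and $\rho(R_u)\le s-2$. Let $D_1$ be the cycle rank of the incidence graph of $I_u$, so that $|R_u|-1\equiv-D_1$. By Claim~\ref{gap} and Fact~\ref{arith}.4,
$$D_1(D-D_1)\le s-3<D-1 .$$
So $D_1\in\{0,D\}$. If $D_1=D$, then the whole incidence graph arises from that of $I_u$ by attaching trees. This is impossible, since it has no vertex of degree $1$. Thus $D_1=0$, and
\begin{equation}\label{half}
D\le\sum_{K_i\notin I_u}(s_i-1)\le2\sum_{K_i\notin I_u}(s_i-2).
\end{equation}

Let $u,u'\in S$ be distinct. In every coloring of $J[R_u\cup R_{u'}]$, two vertices of $S$ have the same color, since $K$ has $k$ vertices. As $W_u$ and $W_{u'}$ are not colorable, these two vertices must be $u$ and $u'$. So $J[R_u\cup R_{u'}]$ is not flexible, and $R_u\cup R_{u'}=V$. Hence each block is missing from at most one family $I_u$. Adding~\eqref{half} over four choices of $u$ gives $\sum_i(s_i-2)\ge2D$. This contradicts~\eqref{rank}.

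\medskip
{\bf Case B:} Some starred block has $s<D$ connectors.

Here $q-|C|=s$. Apply Claim~\ref{detach} to a leaf $u$ of the star. Then $|N[v]-N[u]|=1$, contrary to Claim~\ref{three}.

\medskip
{\bf Case C:} All $s_i$ are at least $D$, and every block with $s_i=D$ is starred.

By~\eqref{rank} there are only three possibilities. In each of them we choose pairwise disjoint non-edges, one in each block.
\begin{itemize}
\item $D=4$, $m=3$, and all $s_i=4$. Each star has at least three leaves, so we can choose distinct leaves.
\item $D=3$, $m\le4$, and all $s_i=3$. Distinct leaves can be chosen unless four blocks have the same three connectors. That would give $D=6$.
\item $D=3$, $m=3$, and $(s_1,s_2,s_3)=(3,3,4)$. Then $b=5$, and $S_1\cup S_2$ contains all connectors. Choose any non-edge in $K_3$. After its ends are removed, $S_1$ and $S_2$ still have distinct representatives.
\end{itemize}
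Give each chosen pair a color of its own, and give all other vertices outside the clusters distinct new colors. Each cluster can now be colored greedily. This final contradiction proves Theorem~\ref{main}. \qed

\section{Sharpness}

{\bf Proof of Corollary~\ref{exact}.} If $|\res{n-1}|\le\lambda$, then the minimum in Theorem~\ref{main} is $h(n-1)$. The graphs of Gallai and of Kostochka and Stiebitz, composed repeatedly with $K_k$, have $h(n-1)+1$ edges. The second formula follows from~\eqref{back}. \qed

For all other $n$, Theorem~\ref{main} improves the bound of Theorem~\ref{ky} by $(1/2-o(1))k^{21/20}$ edges. Conjecture~\ref{ore} predicts a gain of up to about $k^2/8$. We have not optimized the exponent $1/20$. It is needed only in Section~6, where the error in~\eqref{count} has to be smaller than $q$. By Theorem~\ref{finite}, what remains of Ore's conjecture for large $k$ concerns graphs with $O(k^2)$ vertices.

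\end{document}
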